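\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Var{{\rm Var}}
\def\Re{{\rm Re}\,}
\def\be{\begin{equation}}
\def\en{\end{equation}}

\begin{document}

\title[Informational distances in the Poisson approximation]
{A SHORT PROOF OF UPPER BOUNDS FOR INFORMATIONAL DISTANCES
IN THE POISSON APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the bound, due to Zacharovas and Hwang and to
Bobkov, Chistyakov and G\"otze, on the relative entropy and the
$\chi^2$-distance from a Bernoulli convolution to the Poisson law.
It uses one Gaussian integral and the inequality $1+x \leq e^x$, and
needs no estimate for the difference of the two densities or of their
generating functions. The same integral gives upper bounds of the
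correct order in the degenerate case.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Consider the number of successes $W = X_1 + \dots + X_n$ in $n$
independent trials, where $X_j$ equals $1$ with probability
$p_j \in [0,1]$ and equals $0$ otherwise. Write
$$
\lambda = p_1 + \dots + p_n, \qquad \lambda_2 = p_1^2 + \dots + p_n^2,
$$
and assume that $\lambda > 0$. We compare $W$ with a Poisson random
variable $Z$ of the same mean, setting
$$
w_k = \P\{W = k\}, \qquad
v_k = \P\{Z = k\} = \frac{\lambda^k}{k!}\,e^{-\lambda}, \qquad k = 0,1,\dots
$$
The size of the total variation distance $d(W,Z) = \sum_k |w_k - v_k|$
was determined, up to absolute factors, by Barbour and Hall.

\vskip5mm
{\bf Theorem 1.1} \cite{B-H}. {\sl For any $p_1,\dots,p_n$,
$$
\frac{1}{32}\,\min(1,1/\lambda)\,\lambda_2 \, \leq \,
\frac{1}{2}\,d(W,Z) \, \leq \, \frac{1-e^{-\lambda}}{\lambda}\,\lambda_2.
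$$
}

Our subject is two stronger distances, the relative entropy and the
Pearson distance,
$$
D(W||Z) = \sum_{k=0}^\infty w_k \log\frac{w_k}{v_k}, \qquad
\chi^2(W,Z) = \sum_{k=0}^\infty \frac{(w_k - v_k)^2}{v_k}
= \sum_{k=0}^n \frac{w_k^2}{v_k} - 1.
$$
By the concavity of the logarithm,
\be\label{jensen}
D(W||Z) \, \leq \, \log\big(1 + \chi^2(W,Z)\big) \, \leq \, \chi^2(W,Z).
\en

Harremo\"es, Johnson and Kontoyiannis \cite{H-J-K} showed that $D(W||Z)$
is always at least $\frac{1}{4}\,(\lambda_2/\lambda)^2$. The main theorem
of Bobkov, Chistyakov and G\"otze \cite[Theorem 1.2]{B-C-G1} is the
converse estimate
\be\label{bcg}
D(W||Z) \, \leq \, \chi^2(W,Z) \, \leq \,
c\,\Big(\frac{\lambda_2}{\lambda}\Big)^2
\qquad {\rm for} \ \ \lambda_2 \leq \lambda/2,
\en
with $c = 56 \cdot 10^6$. They also allow $\lambda_2 \leq \kappa\lambda$
with $\kappa < 1$, at the cost of a constant of order $(1-\kappa)^{-3}$.
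Their proof bounds each difference $w_k - v_k$, combinatorially for small
$\lambda$ and by contour integration for large $\lambda$, and then sums
over several ranges of $k$.

The shortest earlier proof of \eqref{bcg} known to us is that of
Zacharovas and Hwang \cite[Theorem 3.4]{Z-H}, who obtained
\be\label{zh}
\chi^2(W,Z) \, \leq \, 2\,(\sqrt{e}-1)^2\,
\Big(\frac{\lambda_2}{\lambda}\Big)^2
\Big(1 - \frac{\lambda_2}{\lambda}\Big)^{-3},
\en
so that $c = 6.74$. They use the Charlier polynomials to express $\chi^2$
as an integral of the difference of the generating functions. This
difference is then estimated by telescoping a product and bounding
a Taylor remainder for each factor. Later, Zacharovas \cite{Z} derived
the same integral without orthogonal polynomials. He also gave a
Chen--Stein argument, which requires a restriction on $\max_j p_j$.

We show that the difference need not be estimated at all, and that
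omitting this step improves the result.

\vskip5mm
{\bf Theorem 1.2.} {\sl If $\lambda_2 \leq \kappa\lambda$ with
$\kappa \in (0,1)$, then
\be\label{main}
D(W||Z) \, \leq \, \chi^2(W,Z) \, \leq \,
\frac{1}{\kappa(1-\kappa)}\,\Big(\frac{\lambda_2}{\lambda}\Big)^2.
\en
In particular, \eqref{bcg} holds with $c = 4$.
}

\vskip5mm
The idea is to regard $1 + \chi^2(W,Z)$ as the value at $s = \lambda$ of
a Gaussian integral $I_s$. The inequality $1 + x \leq e^x$ gives
$I_s \leq s/(s - \lambda_2)$, which at $s = \lambda$ is only a first order
bound in $\lambda_2/\lambda$. However, $s^2(I_s - 1)$ is non-increasing,
because $W$ and $Z$ have equal means. We may therefore use the same bound
at $s = \lambda_2/\kappa$, and this produces the square.

The ingredients are known. Lemma 2.1 below is Bargmann's formula \cite{B}.
The identity \eqref{shift} is the Charlier--Parseval identity of \cite{Z-H},
derived as in the appendix of \cite{Z}. The inequality \eqref{growth} comes
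from \cite[Lemma 3.1]{Z-H}; see also Shorgin \cite{S}. A comparison of two
values of $s$ appears in \cite[Section 2.4]{Z-H}, where it bounds tails of
general Charlier expansions. That bound is not used in the proof of
\eqref{zh}, although together with \eqref{growth} it would give
\eqref{bcg} with $c = 8$. Our contribution to Theorem 1.2 is the
observation that these few facts make a complete proof, with
a smaller constant and with $(1-\kappa)^{-1}$ in place of $(1-\kappa)^{-3}$.

The same integral handles the degenerate case, where $\lambda_2/\lambda$
is close to $1$ and \eqref{zh} is no longer sharp. Put
$$
F = \frac{\max(1,\lambda)}{\max(1,\lambda - \lambda_2)}.
$$

\vskip2mm
{\bf Theorem 1.3.} {\sl For any $p_1,\dots,p_n$,
\be\label{all}
D(W||Z) \, \leq \, 8\,\Big(\frac{\lambda_2}{\lambda}\Big)^2\,(1 + \log F),
\qquad
\chi^2(W,Z) \, \leq \, 16\,\Big(\frac{\lambda_2}{\lambda}\Big)^2\sqrt{F}.
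\en
}

Up to the constants, these bounds were announced in \cite{B-C-G1} and
proved in \cite{B-C-G2}, together with matching lower bounds. The
non-uniform estimates for $w_k - v_k$ in \cite{B-C-G1} are neither used
nor reproved here.

Section 2 expresses $\chi^2$ as a Gaussian integral, and Section 3
completes the proof of Theorem 1.2. Section 4 contains the proof of
Theorem 1.3. None of the proofs relies on the results quoted above.

\vskip7mm
\section{{\bf Generating Functions}}

\noindent
Let $m$ be the Lebesgue measure on $\C$. For an entire function $f$ and
$s > 0$, put
$$
I_s(f) \, = \, \frac{s}{\pi} \int_{\C} |f(z)|^2\,e^{-s|z|^2}\,dm(z)
\, \in \, [0,\infty].
$$

\vskip2mm
{\bf Lemma 2.1.} {\sl If $f(z) = \sum_{k \geq 0} c_k z^k$, then
$I_s(f) = \sum_{k \geq 0} k!\,|c_k|^2\,s^{-k}$.}

\vskip3mm
{\bf Proof.} The mean of $|f|^2$ over the circle $|z| = r$ equals
$\sum_k |c_k|^2\,r^{2k}$. Multiply by $2sr\,e^{-sr^2}$ and integrate over
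$r > 0$ term by term, all terms being non-negative.
\qed

\vskip5mm
Apply the lemma with $s = \lambda$ to the generating function
$$
g(w) \, = \, \sum_{k=0}^n w_k\,w^k \, = \,
\prod_{j=1}^n \big(1 + p_j(w-1)\big).
$$
Since $1/v_k = e^\lambda\,k!\,\lambda^{-k}$, we get
\be\label{plane}
1 + \chi^2(W,Z) \, = \,
\frac{\lambda}{\pi} \int_{\C} |g(w)|^2\,e^{\lambda(1 - |w|^2)}\,dm(w).
\en
Now substitute $w = 1+z$, so that $1 - |w|^2 = -2\,\Re z - |z|^2$.
The integrand becomes $|G(z)|^2\,e^{-\lambda|z|^2}$, where
$$
G(z) \, = \, g(1+z)\,e^{-\lambda z} \, = \,
\prod_{j=1}^n\, (1 + p_j z)\,e^{-p_j z}.
$$
Thus
\be\label{shift}
1 + \chi^2(W,Z) \, = \, I_\lambda(G).
\en

\vskip7mm
\section{{\bf Proof of Theorem 1.2}}

\noindent
By $1 + x \leq e^x$, every $u \in \C$ satisfies
$|1+u|^2 = 1 + 2\,\Re u + |u|^2 \leq e^{2\,\Re u + |u|^2}$.
Taking $u = p_j z$ and multiplying over $j$, we obtain
\be\label{growth}
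|G(z)|^2 \, \leq \, e^{\lambda_2 |z|^2}.
\en
Hence, for $s > \lambda_2$,
\be\label{crude}
I_s(G) \, \leq \, \frac{s}{\pi} \int_{\C} e^{-(s - \lambda_2)|z|^2}\,dm(z)
\, = \, 1 + \frac{\lambda_2}{s - \lambda_2}.
\en

Each factor of $G$ has the form $1 + O(z^2)$ near zero, so
$G(z) = 1 + \sum_{k \geq 2} a_k z^k$. By Lemma 2.1,
\be\label{series}
s^2\,\big(I_s(G) - 1\big) \, = \, \sum_{k=2}^\infty k!\,|a_k|^2\,s^{2-k},
\en
which is non-increasing in $s$. Choose $s = \lambda_2/\kappa$, so that
$\lambda_2 < s \leq \lambda$. Then \eqref{shift} and \eqref{crude} give
$$
\lambda^2\,\chi^2(W,Z) \, = \, \lambda^2\,\big(I_\lambda(G) - 1\big)
\, \leq \, s^2\,\big(I_s(G) - 1\big)
\, \leq \, \frac{s^2 \lambda_2}{s - \lambda_2}
\, = \, \frac{\lambda_2^2}{\kappa(1-\kappa)}.
$$
Together with \eqref{jensen}, this is \eqref{main}.
\qed

\vskip5mm
{\bf Remark 3.1.} Since $a_2 = -\lambda_2/2$, the first term of
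\eqref{series} shows that
$\chi^2(W,Z) \geq \frac{1}{2}\,(\lambda_2/\lambda)^2$. So the order in
\eqref{main} is correct. The constant $\frac{1}{2}$ is the one in the
asymptotic formula of Borisov and Vorozheikin \cite{B-V}.

\vskip7mm
\section{{\bf The Degenerate Case. Proof of Theorem 1.3}}

\noindent
Write $\sigma^2 = \Var(W) = \lambda - \lambda_2$.

\vskip5mm
{\bf Proposition 4.1.} {\sl For any $p_1,\dots,p_n$,
$$
\chi^2(W,Z) \, \leq \, \frac{4\sqrt{\lambda}}{\max(1,\sigma)}.
$$
}

{\bf Proof.} Let $\Phi(w) = |g(w)|^2\,e^{\lambda(1-|w|^2)}$ be the
integrand in \eqref{plane}. It admits two bounds,
\be\label{two}
\Phi(w) \, \leq \, e^{-\sigma^2 |w-1|^2}, \qquad
\Phi(w) \, \leq \, e^{-\lambda(|w|-1)^2}.
\en
The first is a restatement of \eqref{growth}. The second follows from
$|g(w)| \leq g(|w|) \leq e^{\lambda(|w|-1)}$.

In polar coordinates, the second bound gives
$$
1 + \chi^2(W,Z) \, \leq \,
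2\lambda \int_0^\infty r\,e^{-\lambda(r-1)^2}\,dr
\, = \, e^{-\lambda} + 2\lambda \int_0^\infty e^{-\lambda(r-1)^2}\,dr
\, \leq \, 1 + 2\sqrt{\pi\lambda}.
$$
As $2\sqrt{\pi} < 4$, this settles the case $\sigma \leq 1$.

Now let $\sigma > 1$. For $t > 0$, the bounds \eqref{two} place the set
$A_t = \{\Phi > e^{-t}\}$ inside both the disc
$B = \{|w-1| \leq \sqrt{t}/\sigma\}$ and the region
$\big||w| - 1\big| \leq \sqrt{t/\lambda}$. The part of a circle $|w| = r$
lying in $B$ belongs to the boundary of the convex set
$B \cap \{|w| \leq r\}$. Its length is therefore at most the perimeter
$2\pi\sqrt{t}/\sigma$ of $B$. Only radii $r$ from an interval of length
$2\sqrt{t/\lambda}$ contribute to the area of $A_t$, so
$m(A_t) \leq 4\pi t/(\sigma\sqrt{\lambda})$. Since $0 \leq \Phi \leq 1$,
it follows from \eqref{plane} that
$$
1 + \chi^2(W,Z) \, = \,
\frac{\lambda}{\pi} \int_0^\infty m(A_t)\,e^{-t}\,dt
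\, \leq \, \frac{4\sqrt{\lambda}}{\sigma} \int_0^\infty t\,e^{-t}\,dt
\, = \, \frac{4\sqrt{\lambda}}{\sigma}.
$$
\qed

\vskip5mm
{\bf Proof of Theorem 1.3.} Note that $F \geq 1$. If
$\lambda_2 \leq \lambda/2$, both inequalities in \eqref{all} follow from
Theorem 1.2 with $\kappa = 1/2$. Otherwise
$4\,(\lambda_2/\lambda)^2 \geq 1$, and it suffices to use the bounds
$$
\chi^2(W,Z) \, \leq \, 4\sqrt{F}, \qquad
D(W||Z) \, \leq \, \log\big(5\sqrt{F}\,\big) \, \leq \, 2\,(1 + \log F),
$$
which come from Proposition 4.1 and \eqref{jensen}.
\qed

\vskip7mm
\end{document}
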